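\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\M}{\operatorname{M}_e}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Osc}{\operatorname{Osc}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Counting components of the space of rational curves with a given normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

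\begin{abstract}
Consider the rational curves of large degree $e$ in $\PP^n$ whose normal bundle is the direct sum of $\OO(e+d)^k$ and a balanced bundle. For $n\geq 3k-1$, Coskun and Riedl bounded the number of irreducible components of this locus from below by a linear function of $k$. We prove that for fixed $d$ the number of components has order exactly $k^{2d-3}$. For $d=2$ it equals $k$, and when $d$ grows with $k$ it is superpolynomial. We also determine for which $d$, $k$ and $n$ the locus is reducible. In particular, there are such loci in $\PP^4$ with arbitrarily many components.
\end{abstract}

\maketitle

\section{Introduction}

The splitting type of the normal bundle stratifies the space of rational curves in $\PP^n$. The strata can be reducible, and it is natural to ask how many components they have. In this paper, we find the order of magnitude of this number for the strata studied by Coskun and Riedl \cite{CR}. The ground field $\Bbbk$ is algebraically closed of characteristic zero.

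We use the notation of \cite{CR}. Given integers $2\leq b_1\leq\dots\leq b_{n-1}$ with sum $2e-2$, let $\M(b_\bullet)$ be the variety of nondegenerate, unramified morphisms $f:\PP^1\to\PP^n$ of degree $e$ with normal bundle $N_f\cong\bigoplus\OO(e+b_i)$. Put
$$q=\left\lfloor\frac{2e-2-kd}{n-1-k}\right\rfloor .$$
When $q>d$, we write $b_\bullet(d^k)$ for the sequence whose first $k$ terms equal $d$ and whose other terms equal $q$ or $q+1$. Let $\nu$ be the number of irreducible components of $\M(b_\bullet(d^k))$. Unless we say otherwise, we assume that
\begin{equation}\tag{$*$}\label{star}
d\geq 2,\qquad k\geq 2,\qquad n\geq k+2,\qquad e\geq 2nk^2d.
\end{equation}
These inequalities imply $q\geq 4k^2d$.

The strata in $\PP^3$ are irreducible by work of Eisenbud and Van de Ven \cite{EV} and Ghione and Sacchiero \cite{GS}, and Miret \cite{Miret} proved irreducibility for $k=1$. Ran \cite{Ran} raised the question of irreducibility for $n\geq4$. Alzati and Re \cite{AR} found a reducible stratum in $\PP^8$, and Coskun and Riedl found reducible strata for all $n\geq5$. For $n\geq 3k-1$ and large $e$, they proved that $\nu\geq\frac k2+1$ if $k$ is even \cite[Theorem 5.1]{CR} and that $\nu\geq k$ if $d=2$ \cite[Theorem 4.12]{CR}. They also showed that $\nu=2$ when $d=k=2$ and $n\geq5$. Describing the components is posed as an open problem in the survey \cite[\S3]{CLV}. We know of no later improvement of these bounds, and of no earlier reducible stratum in $\PP^4$.

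Our main theorem determines $\nu$ up to a factor that depends only on $d$.

\begin{theorem*}[Theorem \ref{thm-main}]
For every $d\geq3$ there are constants $A_d,B_d>0$ such that, if \eqref{star} holds and $n\geq k+d^2$, then
$$A_d\,k^{d-2}\min(k,n-k)^{d-1}\ \leq\ \nu\ \leq\ B_d\,k^{d-2}\min(k,n-k)^{d-1}.$$
In the range $n\geq 3k-1$, the number $\nu$ has order $k^{2d-3}$.
\end{theorem*}

For $d=2$ we have an exact formula.

\begin{theorem*}[Theorem \ref{thm-conics}]
If \eqref{star} holds and $d=2$, then $\nu=\min\left(k,\lfloor\frac{n+1-k}{2}\rfloor\right)$.
\end{theorem*}

Coskun and Riedl asked whether, for $d=2$, different partitions of $k$ give different components \cite[Question 4.13]{CR}. By the formula, the answer is no for $k\geq4$. The superpolynomial growth that they hoped to deduce does occur once $d$ is allowed to grow: if $n\geq 2k$ and $d\geq k^{1/3}\geq 3$, then $\nu\geq 2^{\lfloor k^{1/3}\rfloor-3}$ (Corollary \ref{cor-super}). We also give an explicit bound that is valid for all $k\geq2$ and $n\geq k+2$.

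\begin{theorem*}[Theorem \ref{thm-explicit} and Corollary \ref{cor-irred}]
If \eqref{star} holds, then
$$\nu\geq(d-1)\min\left(k-1,\left\lfloor\tfrac{n-k}{2}\right\rfloor\right).$$
Moreover, $\M(b_\bullet(d^k))$ is irreducible if and only if $d=2$ and $n=k+2$.
\end{theorem*}

In $\PP^4$, the locus $\M(d,d,2e-2-2d)$ has at least $2d-3$ components as soon as $e\geq 4d-3$ (Theorem \ref{thm-P4}). For $d\geq3$ we do not obtain the exact value of $\nu$. We also note that the bound on $e$ in \eqref{star} is larger than the bound $e\geq k(d+1)(n+1)$ in \cite[Theorem 5.1]{CR}.

From \cite{CR} we take the incidence correspondence between curves and their relations, the use of monomial curves, and the comparison of fiber dimensions. To the relations of degree $d$ we attach their flag of derived bundles, a classical construction (see \cite{GH}), and we show that the ranks and degrees in this flag determine a component. The idea of doing so was suggested by Walter's study of sheaves on ruled surfaces \cite{Walter}, together with the description of filtered $\mathcal D$-modules as sheaves on a noncommutative ruled surface \cite{BN}, though we use no results from these papers. For $d=2$, our stratification is closely related to those of Iarrobino \cite{Iarrobino} and Alzati and Re \cite{AR}.

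\subsection*{Organization of the paper}
We introduce the flag in \S\ref{sec-prelim}. In \S\ref{sec-balanced}, we prove that the general curve satisfying given relations has the required normal bundle. In \S\ref{sec-monomial}, we construct relations by deforming monomial curves. The lower bounds are proved in \S\ref{sec-lower} and the upper bound in \S\ref{sec-upper}. In \S\ref{sec-examples}, we treat conic relations, curves in $\PP^4$ and the case of large $d$.

\section{Preliminaries}\label{sec-prelim}

Let $x$ be an affine coordinate on $\PP^1$. A prime denotes $d/dx$. We write $\Omega=\OO(-2)$ for the cotangent bundle and $P^i$ for the bundle of principal parts of order $i$. Recall that $P^i(\OO(c))\cong\OO(c-i)^{i+1}$ for $i\leq c$. A subbundle is a subsheaf with locally free quotient.

\subsection{Systems of relations}
Let $E=\OO(d)^k$. A \emph{system} is a linear map $\alpha:U\to H^0(E)$ from a finite-dimensional vector space whose image generates $E$. We think of $\alpha$ as a matrix with $k$ rows and entries of degree $d$. Set $S_{-1}=U\otimes\OO$ and
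$$S_i=\ker\big(j^i\alpha:U\otimes\OO\to P^i(E)\big),\qquad T_i=S_{i-1}/S_i\qquad(i\geq0).$$
The subbundle $S_i$ is locally the common kernel of $\alpha,\alpha',\dots,\alpha^{(i)}$. Thus $T_0=E$, and $S_i=\ker(\alpha)\otimes\OO$ for $i\geq d$.

A local section $v$ of $S_i$ satisfies $\alpha^{(j)}v'=-\alpha^{(j+1)}v$ for $j\leq i$. Hence $v'\in S_{i-1}$, and $v'\in S_i$ if and only if $v\in S_{i+1}$. Differentiation therefore induces an $\OO$-linear map
$$\theta_i:S_i\to T_i\otimes\Omega$$
with kernel $S_{i+1}$. We define $C_i$ by the resulting exact sequence
$$0\to T_{i+1}(2)\to T_i\to C_i\to0,$$
so that $\coker\theta_i=C_i(-2)$. Put
$$\ell_i=\rk T_i,\qquad \ell=\ell_1,\qquad \delta=-\deg S_1.$$
Then $k=\ell_0\geq\ell_1\geq\ell_2\geq\cdots$. We have $\ell\geq1$, since otherwise $S_0=S_d$ would be trivial, whereas $\deg S_0=-kd$. The definitions give
\begin{equation}\label{eq-degC}
\rk C_i=\ell_i-\ell_{i+1},\qquad \deg C_i=\deg S_{i-1}-2\deg S_i+\deg S_{i+1}-2\ell_{i+1}.
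\end{equation}
Since $S_i$ lies in a trivial bundle and $(U\otimes\OO)/S_i$ lies in $P^i(E)$,
\begin{equation}\label{eq-degS}
0\leq-\deg S_i\leq k(i+1)(d-i)<kd^2\qquad(0\leq i\leq d).
\end{equation}
In particular, $\delta<2kd$. The summands of $S_1$ have degrees between $-\delta$ and $0$.

Let $G\subset P^1(E)$ be the image of $j^1\alpha$. It has rank $k+\ell$ and degree $\delta$, and $T_1\subset E\otimes\Omega$ is the kernel of $G\to E$. Hence $\ell$, $\delta$ and $C_0$ depend only on $G$.

\subsection{The incidence correspondence}
Take $U=\Bbbk^{n+1}$, and regard a morphism $f$ of degree $e$ as a section of $U\otimes\OO(e)$ up to scale. It is unramified exactly when its two partial derivatives are independent at every point. In that case $N_f(-e)$ is the cokernel of the map $\partial f:\OO(1-e)^2\to U\otimes\OO$ that they define. An unramified $f$ is birational onto its image, because $\PP^1$ has no nontrivial \'etale covers.

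Let $\aA$ be the variety of pairs $(\alpha,f)$, where $f\in\M(b_\bullet(d^k))$ and $\alpha:U\to H^0(E)$ is a system with $\alpha\circ\partial f=0$. Since $q>d$, the rows of $\alpha$ form a basis of $\Hom(N_f(-e),\OO(d))$. So $\aA$ is a $\GL(k)$-bundle over $\M(b_\bullet(d^k))$, and it has $\nu$ components. Let $\pi(\alpha,f)=\alpha$.

The condition $\alpha\circ\partial f=0$ says that $f\in H^0(S_1(e))$. For an unramified such $f$, set $R_f=S_0/\operatorname{im}\partial f$. We have an exact sequence
$$0\to R_f\to N_f(-e)\to E\to0.$$
If $R_f$ is balanced, its summands have degree $q$ or $q+1$ and the sequence splits. Then $N_f(-e)$ has no trivial quotient, so $f$ is nondegenerate. We conclude that \emph{$\pi^{-1}(\alpha)$ is the open subset of $\PP H^0(S_1(e))$ where $f$ is unramified and $R_f$ is balanced.} We will write
$$\sigma=\rk S_1=n+1-k-\ell,\qquad\text{so that}\qquad h^0(S_1(e))=\sigma(e+1)-\delta.$$

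\begin{lemma}\label{lem-l2}
If $(\alpha,f)\in\aA$, then $\ell_2=\ell$. Consequently,
$$\ell\leq L:=\min\left(k,\left\lfloor\tfrac{n+1-k}2\right\rfloor\right).$$
\end{lemma}
\begin{proof}
The sheaf $C_1$ is the quotient of $S_0$ by the sections of $S_1$ and their derivatives, so it is a quotient of $R_f$. If it had positive rank, its degree would be at least $q$. However, \eqref{eq-degC} gives $\deg C_1\leq2\delta-kd<3kd<q$. Hence $\ell_2=\ell$. The bound follows from $\ell\leq k$ and $k+\ell_1+\ell_2\leq n+1$.
\end{proof}

\subsection{Two lemmas}
The first lemma is standard. It will show that certain flags persist under deformation.

\begin{lemma}\label{lem-rigid}
Let $(\Delta,0)$ be a smooth pointed curve and let $\varphi$ be a map of vector bundles on $\PP^1\times\Delta$. Suppose that its restriction $\varphi_0$ to $\PP^1\times0$ has constant rank and that $\Hom(\ker\varphi_0,\coker\varphi_0)=0$. Then $\varphi$ has constant rank near $\PP^1\times0$.
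\end{lemma}
\begin{proof}
Let $z$ be a local parameter on $\Delta$ and let $\rho=\rk\varphi_0$. Near each point of $\PP^1\times0$ we can write $\varphi=\mathrm{id}\oplus\psi$, with $\psi$ divisible by $z$. Suppose that $\psi\neq0$. Its order of vanishing $h$ along $\PP^1\times0$ is that of $\bigwedge^{\rho+1}\varphi$, so it is the same in all charts. The restriction of $z^{-h}\psi$ is a nonzero local map $\ker\varphi_0\to\coker\varphi_0$. It sends $v$ to the class of $z^{-h}\varphi(\tilde v)$, where $\tilde v$ is any lift of $v$ such that $z^h$ divides $\varphi(\tilde v)$. These local maps therefore glue, contrary to the hypothesis.
\end{proof}

The second lemma is a form of Lov\'asz's theorem on independent lines \cite{Lovasz} for an irreducible family. We give a direct proof.

\begin{lemma}\label{lem-lines}
Let $\phi,\psi:Y\to H$ be morphisms from an irreducible variety to a finite-dimensional vector space. Assume that the subspaces $\Pi_y=\langle\phi(y),\psi(y)\rangle$ span $H$. Then one of the following holds.
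\begin{enumerate}
\item For every $j$, the span of $j$ general $\Pi_y$ has dimension $\min(2j,\dim H)$.
\item There is a subspace $H_0$ with $2\dim H_0\leq\dim H-2$ such that $\phi(y)$ and $\psi(y)$ are dependent modulo $H_0$ for all $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
No proper subspace contains the general $\Pi_y$. Let $h$ be the largest integer such that $h$ general $\Pi_y$ span a space of dimension $2h$. If $2h\geq\dim H-1$, then (1) holds. Assume that $2h\leq\dim H-2$. If $h=0$, take $H_0=0$.

Otherwise, for general $y_0,\dots,y_h$ the spaces $\Pi_{y_i}$ span a space of dimension $2h+1$. Up to scale there is a unique relation $\xi_0+\dots+\xi_h=0$ with $\xi_i\in\Pi_{y_i}$, and all the $\xi_i$ are nonzero. Pass to the quotient of $H$ by $\Pi_{y_2}+\dots+\Pi_{y_h}$, which has dimension at least $4$. There the images of $\Pi_{y_0}$ and $\Pi_{y_1}$ meet in the line spanned by $\xi_0$. The image of a general $\Pi_y$ meets both of them and is not contained in their sum, so it contains this line. Hence $\langle\xi_0\rangle$ does not depend on $y_1$. By symmetry, it depends only on $y_0$. Likewise $\langle\xi_i\rangle$ depends only on $y_i$. Thus $H_0=\langle\xi_1,\dots,\xi_h\rangle$ meets the general $\Pi_y$, and (2) holds.
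\end{proof}

\section{Curves with given relations}\label{sec-balanced}

In this section, we show that the necessary condition of Lemma \ref{lem-l2} is sufficient, apart from the boundary case $n+1=k+2\ell$. The degeneration in the proof is a version of the familiar one that attaches lines to a curve (compare \cite{Ran}).

\begin{proposition}\label{prop-balanced}
Let $\alpha:\Bbbk^{n+1}\to H^0(E)$ be a system with $\ell_2=\ell$ and $n\geq k+2\ell$. Then $\pi^{-1}(\alpha)$ is nonempty.
\end{proposition}
\begin{proof}
The hypothesis on $n$ says that $\sigma>\ell$. In particular, $\sigma\geq2$.

\emph{Step 1. For any $c>\delta$, a general $f\in H^0(S_1(c))$ is unramified.}
The sections of $S_1(c)$ separate first order jets. At a given point, $f$ and $f'$ are dependent in two cases. Either $f$ vanishes, which has codimension $\sigma\geq 2$, or $\theta_1(f)$ vanishes and $f'$ is a multiple of $f$, which has codimension $\rk\theta_1+\sigma-1$. The last number is at least $1$ at every point and at least $2$ at all but finitely many points. This proves the claim.

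\emph{Step 2. Reduction to linear conditions.}
Let $m\in\{q-1,q\}$. Over $\AA^1$, an element $a\in H^0(S_0^*(m))$ is a map $S_0\to\OO$. Define an $\OO$-linear map $\dot a:S_1\to\OO$ by $\dot a(v)=a(v)'-a(v')$. For a section $f$ of a twist of $S_1$, put
$$\Lambda(f)=\{a\in H^0(S_0^*(m)):a(f)=\dot a(f)=0\}.$$
If $f$ is unramified, then $\Lambda(f)=H^0(R_f^*(m))$. To prove that $R_f$ is balanced for general $f\in H^0(S_1(e))$, it suffices to show that $\dim\Lambda(f)\leq\max(0,\chi(R_f^*(m)))$ for both values of $m$.

Let $e_0=2kd$, and choose general sections $g=g_1,g_2,\dots,g_\ell$ of $S_1(e_0)$. Since $\ell_2=\ell$, over the function field $F=\Bbbk(x)$ we have
\begin{equation}\label{eq-split}
S_1=S_2\oplus\langle g_1,\dots,g_\ell\rangle,\qquad S_0=S_1\oplus\langle g_1',\dots,g_\ell'\rangle.
\end{equation}
The bundle $R_g^*$ is a quotient of $N_g^*(e_0)$, which has degree $2-2e_0$ and lies in a trivial bundle. As $m\geq2e_0$, we get $H^1(R_g^*(m))=0$ and
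\begin{equation}\label{eq-Lg}
\dim\Lambda(g)=(\sigma+\ell)(m+1)+kd-2(e_0+m).
\end{equation}

Let $j=e-e_0$. Choose general points $x_1,\dots,x_j\in\AA^1$ and general vectors $v_i$ in the fibers of $S_1$ at these points. Since $H^1(S_1(e_0))=0$, there is a section $v$ of $S_1(e)$ with $v(x_i)=v_i$. Put $u=\prod(x-x_i)$ and $f_z=ug+zv$. An element $a$ of the limit of $\Lambda(f_z)$ as $z\to0$ extends to a power series $a+za_1+\cdots$ in $\Lambda(f_z)$. The terms of order $0$ give $a\in\Lambda(g)$. The terms of order $1$ give
$$a(v)+u\,a_1(g)=0,\qquad\dot a(v)+u\,\dot a_1(g)=0.$$
Hence $a(v_i)=\dot a(v_i)=0$ for all $i$. Since $\chi(R_f^*(m))=\dim\Lambda(g)-2j$, it remains to show that these $2j$ conditions on $\Lambda(g)$ have maximal rank.

\emph{Step 3. The conditions have maximal rank.}
Apply Lemma \ref{lem-lines}, with $Y$ the total space of $S_1$ over $\AA^1$, $H=\Lambda(g)^*$, and the functionals $\phi(v):a\mapsto a(v)$ and $\psi(v):a\mapsto\dot a(v)$. These functionals span $H$ by \eqref{eq-split}. If (1) fails, then $\Lambda=H_0^\perp\subset\Lambda(g)$ satisfies
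\begin{equation}\label{eq-half}
2\dim\Lambda\geq\dim\Lambda(g)+2,
\end{equation}
and the $F$-linear maps $\phi,\psi:S_1\otimes F\to\Lambda^*\otimes F$ take dependent values on every vector. We claim that
\begin{equation}\label{eq-small}
\dim\Lambda\leq(\ell-1)(m+e_0+1)+\sigma-\ell.
\end{equation}
Every $a\in\Lambda$ kills $g_1$ and $g_1'$, and the $a(g_i)$ and $a(g_i')$ are polynomials of degree at most $m+e_0$. If $\phi$ has rank at least $2$, then comparing two vectors having independent images with their sum shows that $\psi$ is a multiple of $\phi$. So there are three cases.
\begin{itemize}
\item \emph{$\phi=0$.} By \eqref{eq-split}, the map $a\mapsto(a(g_2'),\dots,a(g_\ell'))$ is injective on $\Lambda$.

\item \emph{$\psi=\lambda\phi$ for some $\lambda\in F$.} Suppose that $a\in\Lambda$ lies in the kernel of $a\mapsto(a(g_2),\dots,a(g_\ell))$. Then $a(g_i')=a(g_i)'-\lambda a(g_i)=0$ for all $i$. By \eqref{eq-split}, $a$ is determined by its values on a basis $w_1,\dots,w_{\sigma-\ell}$ of $S_2\otimes F$. The equations $a(w_i)'=\lambda a(w_i)+a(w_i')$ form a first order linear differential system for these values. So the kernel has dimension at most $\sigma-\ell$.

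\item \emph{$\phi$ has rank one.} Then the image of $\psi$ lies in that of $\phi$. Hence $a(v)=t_a\phi_0(v)$ and $\dot a(v)=t_a\psi_0(v)$ for fixed $F$-linear forms $\phi_0\neq0$ and $\psi_0$ on $S_1\otimes F$, and a $\Bbbk$-linear map $a\mapsto t_a\in F$. This map is injective by \eqref{eq-split}. For $v\in S_2$ we find
$$t_a\psi_0(v)=t_a'\phi_0(v)+t_a\big(\phi_0(v)'-\phi_0(v')\big).$$
If $\phi_0$ is nonzero on $S_2$, then $t_a'/t_a$ is independent of $a$, and $\dim\Lambda\leq1$. If $\phi_0$ vanishes on $S_2$, then $a\mapsto(a(g_2),\dots,a(g_\ell))$ is injective on $\Lambda$.
\end{itemize}
This proves \eqref{eq-small}. Combining \eqref{eq-Lg}, \eqref{eq-half} and \eqref{eq-small}, we obtain
$$2\ell e_0\geq(\sigma-\ell)(m-1)+kd+4.$$
This is impossible, because $\sigma>\ell$ and $m\geq4k^2d-1\geq2\ell e_0-1$.
\end{proof}

\section{Monomial curves}\label{sec-monomial}

Our systems will be direct sums of systems with $\ell=1$, which come from osculating spaces of curves. In this section, the number of rows of a system is an arbitrary integer $\kappa\geq1$.

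Let $\gamma$ be a nondegenerate rational curve of degree $c$ in $\PP^{w-1}$. Let $\Osc^h\subset\OO^w$ be the subbundle generically spanned by $\gamma,\dots,\gamma^{(h)}$. It is dual to the image of $\OO^w\to P^h(\OO(c))$. We recall two classical facts (see \cite{Piene}). If $o_0<o_1<\cdots$ is the vanishing sequence of $\gamma$ at a point, then this image has colength $\sum_{i\leq h}(o_i-i)$ at the point. Furthermore, the derivative
$$(\Osc^h/\Osc^{h-1})(2)\to\OO^w/\Osc^h$$
vanishes there to order $o_{h+1}-o_h-1$. Away from $0$ and $\infty$, a linear series spanned by monomials has vanishing sequence $0,1,2,\dots$. Hence the monomial curve with exponents $0=c_0<\dots<c_{w-1}=c$ satisfies
\begin{equation}\label{eq-osc}
-\deg\Osc^h=\sum_{i=0}^h(c_{w-1-i}-c_i).
\end{equation}

\begin{lemma}\label{lem-block}
Let $2\leq p\leq d$ and $w=\kappa+p$. Let $0=c_0<\dots<c_{w-1}=c$ be integers such that $c_{i+p}=c_i+d$ for $0\leq i<\kappa$. Assume either that $\kappa\geq p$, or that $c_p-c_{p-1}=c_\kappa-c_{\kappa-1}=1$. Then there are a nondegenerate curve $\gamma$ of degree $c$ in $\PP^{w-1}$ and a system $\beta:\Bbbk^w\to H^0(\OO(d)^\kappa)$ with the following properties.
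\begin{enumerate}
\item At every point, $o_0,\dots,o_{p-1}$ are the same as for the monomial curve $(x^{c_i})$.
\item $S_i=\Osc^{p-1-i}$ for $0\leq i<p$, and $S_p=0$. In particular, $\ell_1=\ell_2=1$.
\item $C_0$ is locally free, and $\delta=\kappa d+c_{p-1}-c_\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\gamma$ be the monomial curve. For $0\leq i<\kappa$, consider the row vector whose entry in position $j$ is
$$x^{c_{i+p}-c_j}\prod_{\substack{i\leq h\leq i+p\\h\neq j}}(c_j-c_h)^{-1}$$
if $i\leq j\leq i+p$, and zero otherwise. For $p=2$ these are the relations used in \cite[\S3]{CR}. A divided difference of order $p$ kills polynomials of degree less than $p$. Hence these rows kill $(x\frac{d}{dx})^h\gamma$ for $h<p$. Viewed as forms of degree $d$, they are independent at every point: the minor on the last $\kappa$ columns is nonzero on $\AA^1$, and the minor on the first $\kappa$ columns is nonzero at $\infty$. Therefore
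\begin{equation}\label{eq-quot}
\OO^w/\Osc^{p-1}\cong\OO(d)^\kappa.
\end{equation}

Next we arrange that $o_p=o_{p-1}+1$ everywhere. If $c_p-c_{p-1}=c_\kappa-c_{\kappa-1}=1$, the monomial curve already has this property. If $\kappa\geq p$, let $\Sigma$ be spanned by the $x^{c_i}$ and by all $x^j$ with $c_{p-1}\leq j\leq c_\kappa$. At every point, $\Sigma$ has the same $o_0,\dots,o_{p-1}$ as the monomial curve, and it has $o_p=o_{p-1}+1$. Let $Q^h$ be the image of $\Sigma\otimes\OO$ in $P^h(\OO(c))$. A subseries generates $Q^h$ if and only if it has the same $o_0,\dots,o_h$ as $\Sigma$ everywhere. Now take $\gamma\in\Sigma^w$ general. It generates $Q^p$, because $w\geq p+2>\rk Q^p$. The tuples that generate $Q^{p-1}$ form an irreducible family containing the monomial curve, and in this family $\Osc^{p-1}=(Q^{p-1})^*$ varies as a subbundle of $\OO^w$. Since $\OO(d)^\kappa$ is rigid, \eqref{eq-quot} holds for the general $\gamma$.

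Let $\beta$ be the system defined by \eqref{eq-quot}. For $h<p$, a section of $\Osc^h$ has its derivative in $\Osc^h$ if and only if it lies in $\Osc^{h-1}$. This gives (2). The sheaf $C_0$ is locally free because $o_p=o_{p-1}+1$ everywhere. The value of $\delta$ follows from (1) and from \eqref{eq-osc} with $h=p-1$ and $h=p-2$.
\end{proof}

We will use two choices of exponents.

\smallskip
\emph{The systems $\beta_{p,m}$.} Let $\kappa=pm$ with $m\geq1$, and let $c_i=i$ for $i<p$. Then $c=md+p-1$, and $o_i=i$ for $i<p$ at every point. Hence $\Osc^h\cong\OO(h-c)^{h+1}$ for $h<p$. We obtain
\begin{equation}\label{eq-bpm}
S_i\cong\OO(-md-i)^{p-i}\ \ (0\leq i\leq p),\qquad C_p\cong\OO(-md-p+1),\qquad C_i=0\ \ (i\neq0,p).
\end{equation}

\emph{The systems $\eta_{p,\kappa}$.} Let $\kappa\geq2$, and let $c_i=d-p+i$ for $1\leq i\leq p$. The hypothesis of the lemma holds whether or not $\kappa\geq p$. Since $c_\kappa=\kappa+(d-p)\lceil\kappa/p\rceil$, we get
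\begin{equation}\label{eq-eta}
\delta=(\kappa+1)(d-1)-(d-p)\lceil\kappa/p\rceil.
\end{equation}
This is a strictly increasing function of $p$ for $2\leq p\leq d$.

\smallskip
The sheaves $S_i$ and $C_i$ are additive for direct sums of systems. Extending a system by zero to a larger vector space adds a trivial summand to each $S_i$ and does not change the $C_i$.

\section{Lower bounds}\label{sec-lower}

We distinguish components by the ranks and degrees of the $S_i$ at their general points.

\begin{proposition}\label{prop-persist}
Let $\alpha$ be a system with $\pi^{-1}(\alpha)\neq\emptyset$. Let $Z$ be a component of $\aA$ containing $\pi^{-1}(\alpha)$, and let $\tilde\alpha$ be the system at a general point of $Z$.
\begin{enumerate}
\item The systems $\alpha$ and $\tilde\alpha$ have the same $\ell$.
\item If the sheaf $C_0$ of $\alpha$ is locally free, then they also have the same $\delta$.
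\item If all the sheaves $C_i$ of $\alpha$ are locally free and $\Hom(S_{i+1},C_i(-2))=0$ for $i\geq1$, then for every $i$ their bundles $S_i$ have the same rank and degree.
\end{enumerate}
\end{proposition}
\begin{proof}
By semicontinuity, $\ell(\tilde\alpha)\geq\ell(\alpha)$. If the inequality were strict, the general fiber of $\pi|_Z$ would have dimension at most $(\sigma-1)(e+1)-1$. We would get
$$\sigma(e+1)-\delta-1=\dim\pi^{-1}(\alpha)\leq\dim Z\leq(n+1)k(d+1)+(\sigma-1)(e+1)-1.$$
This contradicts \eqref{star}, since $(n+1)k(d+1)+2kd\leq4nkd\leq e$.

Now join a point of $\pi^{-1}(\alpha)$ to a general point of $Z$ by an irreducible curve, and let $\Delta$ be its normalization. The bundles $S_0$ form a family over $\Delta$, and $\theta_0$ is a map of bundles on $\PP^1\times\Delta$. Its generic rank is $\ell$ by (1). If $C_0$ is locally free, then $\theta_0$ has rank $\ell$ at every point of the special fiber. After shrinking $\Delta$, it has constant rank, and the $S_1$ form a family of subbundles. This proves (2). For (3), apply Lemma \ref{lem-rigid} to $\theta_1,\theta_2,\dots$ in turn.
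\end{proof}

\begin{theorem}\label{thm-explicit}
If \eqref{star} holds, then $\nu\geq(d-1)\min\left(k-1,\lfloor\frac{n-k}2\rfloor\right)$.
\end{theorem}
\begin{proof}
Let $1\leq\ell\leq\min(k-1,\frac{n-k}2)$ and $2\leq p\leq d$. Let $\beta:W\to H^0(E)$ be the direct sum of $\eta_{p,k-\ell+1}$ and $\ell-1$ copies of the identity map of $H^0(\OO(d))$. Then $\ell_1=\ell_2=\ell$, and $C_0$ is locally free. Let $\alpha$ be the composition of $\beta$ with a general linear map $\Bbbk^{n+1}\to W$. Since $n+1>k+2\ell$, the systems $\alpha$ and $\beta$ have the same $G$, and $j^2\alpha$ has generic rank $k+2\ell$. By Propositions \ref{prop-balanced} and \ref{prop-persist}, there is a component of $\aA$ whose general point has the same $\ell$ and $\delta$ as $\beta$. By \eqref{eq-eta}, these two invariants determine $p$.
\end{proof}

To obtain more components, we use the entire flag.

\begin{proposition}\label{prop-chains}
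Let $(p_1,m_1),\dots,(p_\ell,m_\ell)$ be pairs of integers with $2\leq p_j\leq d$ and $m_j\geq1$. Assume that
$$\sum p_jm_j=k,\qquad\sum p_j\leq n-k,\qquad m_j>m_h\ \text{ whenever }\ p_h\geq p_j+2.$$
Let $r_p$ be the number of $j$ with $p_j=p$, and let $k_p$ be the sum of the corresponding $m_j$. Then $\aA$ has a component at whose general point
$$\rk C_p=r_p,\qquad\deg C_p=-dk_p-(p-1)r_p\qquad(2\leq p\leq d).$$
In particular, different sequences $(r_p,k_p)_{2\leq p\leq d}$ give different components.
\end{proposition}
\begin{proof}
The direct sum of the $\beta_{p_j,m_j}$ is defined on a space of dimension $k+\sum p_j\leq n$. Extend it by zero to a system $\alpha$ on $\Bbbk^{n+1}$. Proposition \ref{prop-balanced} applies to $\alpha$, and all the $C_i$ are locally free. Let $i\geq1$. By \eqref{eq-bpm},
$$C_i(-2)\cong\bigoplus_{p_j=i}\OO(-m_jd-i-1).$$
The summands of $S_{i+1}$ are either trivial or of the form $\OO(-m_hd-i-1)$ with $p_h\geq i+2$. Since $m_h<m_j$ for such $h$ and $j$, we have $\Hom(S_{i+1},C_i(-2))=0$. We conclude by Proposition \ref{prop-persist}(3) and \eqref{eq-degC}.
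\end{proof}

\begin{corollary}\label{cor-lower}
Assume \eqref{star}, and let $d\geq3$, $k\geq d4^d$ and $n\geq k+d^2$. Put $K=\lfloor k/(d4^d)\rfloor$ and $J=\min(K,\lfloor(n-k)/d^2\rfloor)$. Then $\nu\geq2^{-d}K^{d-2}J^{d-1}$.
\end{corollary}
\begin{proof}
Choose integers
$$J/2\leq r_p\leq J\quad(2\leq p\leq d),\qquad 4^{d-p}K\leq k_p\leq2\cdot4^{d-p}K\quad(3\leq p\leq d),$$
where the parity of $k_3$ is such that $k_2=\frac12(k-\sum_{p\geq3}pk_p)$ is an integer. There are at least $(J/2)^{d-1}K^{d-2}/2$ choices. Since $\sum_{p\geq3}pk_p\leq k/24$, we have $k_2\geq k/4\geq4^{d-2}K$. In particular, $k_p\geq r_p$ for all $p$. Write each $k_p$ as a sum of $r_p$ positive integers $m_j$ that differ by at most one. If $p'\geq p+2$, then
$$\frac{k_p}{r_p}-\frac{k_{p'}}{r_{p'}}\geq(16-4)\,4^{d-p'}\frac KJ\geq12.$$
Also, $\sum pr_p\leq d^2J\leq n-k$. So Proposition \ref{prop-chains} applies to each choice.
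\end{proof}

\section{Upper bounds}\label{sec-upper}

In this section, we divide $\aA$ into irreducible pieces indexed by numerical data and show that only some of the pieces can be dense in a component. To get irreducible pieces, we first enlarge each system as much as possible. We then build its flag abstractly, one bundle at a time.

\subsection{Complete systems}
Let $\alpha$ be a system and let $G$ be the image of $j^1\alpha$. The \emph{completion} $\bar\alpha$ is the inclusion into $H^0(E)$ of the subspace
$$\overline W=\{u\in H^0(E):j^1u\in H^0(G)\}.$$
We call $\alpha$ \emph{complete} if it is an isomorphism onto $\overline W$. The systems $\alpha$ and $\bar\alpha$ have the same $G$. Hence $\bar\alpha$ is complete and has the same $\ell$ and $\delta$ as $\alpha$. Since $j^2\alpha$ factors through $j^2\bar\alpha$, the equality $\ell_2=\ell$ passes from $\alpha$ to $\bar\alpha$.

\begin{definition}
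A \emph{partial connection} consists of a bundle $S_0$ on $\PP^1$, a subbundle $S_1$, and a $\Bbbk$-linear map $\nabla:S_1\to S_0\otimes\Omega$ satisfying the Leibniz rule. For $i\geq1$ we set
$$S_{i+1}=\{v\in S_i:\nabla v\in S_i\otimes\Omega\}$$
and define $T_i$, $\theta_i$ and $C_i$ as in \S\ref{sec-prelim}. The \emph{type} of the partial connection is the sequence of ranks and degrees of the $S_i$.
\end{definition}

A system $\beta$ determines a partial connection $\mathcal P(\beta)$, in which $\nabla$ is the ordinary derivative. For any partial connection, define
$$\nabla^*:H^0(S_0^*)\to H^0(S_1^*\otimes\Omega),\qquad(\nabla^*a)(v)=d(a(v))-a(\nabla v).$$

\begin{lemma}\label{lem-complete}
Let $\beta:W\to H^0(E)$ be an injective system. Then $H^1(S_0^*)=0$ and $H^0(S_1)=0$. Moreover, $\beta$ is complete if and only if $\nabla^*$ is surjective.
\end{lemma}
\begin{proof}
The bundle $S_0^*$ is globally generated, and $H^0(S_1)\subset\ker\beta$. Consider the following diagram of sheaves of vector spaces, which has exact rows.
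$$\begin{CD}
0@>>>S_1@>>>W\otimes\OO@>>>G@>>>0\\
@.@V\nabla VV@VdVV@VDVV@.\\
0@>>>S_0\otimes\Omega@>>>W\otimes\Omega@>>>E\otimes\Omega@>>>0
\end{CD}$$
Locally $D$ sends the jet $(u_0,u_1)=(\beta v,\beta'v)$ to $\beta v'=u_0'-u_1$. So the kernel of $D$ on global sections is $\overline W$. The connecting maps give an isomorphism $H^0(G)/W\cong H^1(S_1)$ and an injection $H^0(E\otimes\Omega)\to H^1(S_0\otimes\Omega)$. Therefore $\overline W/W$ is the kernel of $\nabla:H^1(S_1)\to H^1(S_0\otimes\Omega)$. Exact forms have no residues, so this map is Serre dual to $-\nabla^*$.
\end{proof}

\begin{lemma}\label{lem-realize}
Let $(\mathcal P_b)_{b\in B}$ be a family of partial connections over an irreducible variety $B$. There is a variety $X$, empty or irreducible, with an open morphism $X\to B$ and a morphism $X\to\aA$, such that the image of the fiber $X_b$ is
$$\{(\alpha,f)\in\aA:\mathcal P(\bar\alpha)\cong\mathcal P_b\}.$$
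\end{lemma}
\begin{proof}
By Lemma \ref{lem-complete}, we may restrict to the open subset of $B$ where $H^1(S_0^*)=0$, $H^0(S_1)=0$ and $\nabla^*$ is surjective. There the kernels of $\nabla^*$ form a vector bundle. Put $w=k+\rk S_0$. We make four successive choices.
\begin{enumerate}
\item Choose $w$ elements of $\ker\nabla^*$, that is, a map $S_0\to\OO^w$ that is compatible with derivatives on $S_1$. Impose the open condition that it embeds $S_0$ as a subbundle with quotient isomorphic to $E$.
\item Choose an isomorphism of this quotient with $E$. We obtain a system $\beta$ on $\Bbbk^w$ such that $\ker j^1\beta$ contains $S_1$. Impose the open condition that $\ker j^1\beta=S_1$. Then $\mathcal P(\beta)=\mathcal P_b$. The system $\beta$ is injective because $H^0(S_1)=0$, and it is complete by Lemma \ref{lem-complete}.
\item Choose a linear map $\Bbbk^{n+1}\to\Bbbk^w$ whose image generates $\OO^w/S_1$. Its composition $\alpha$ with $\beta$ is a system whose completion is the image of $\beta$.
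\item The invariants $\ell$ and $\delta$ of $\alpha$ are those of $\beta$, so they are constant. Hence the kernels of $j^1\alpha$ on $\Bbbk^{n+1}\otimes H^0(\OO(e))$ have constant dimension and form a vector bundle. Choose $f$ in its projectivization, and impose the open condition $(\alpha,f)\in\aA$.
\end{enumerate}
At each stage we pass to an open subset of a vector bundle, a frame bundle or a projective bundle. Every pair $(\alpha,f)$ with $\mathcal P(\bar\alpha)\cong\mathcal P_b$ arises from such choices.
\end{proof}

\subsection{Flags of a given type}
Fix a type $\mathbf t$ realized by a complete system, so that $S_d=0$. We construct a family of partial connections of type $\mathbf t$ by descending induction, starting from $S_{d+1}=S_d=0$.

Suppose that we have a family of partial connections $(S_{i+1}\subset S_i,\nabla)$ over an irreducible base. Let $\mathcal D^{\leq1}$ be the sheaf of differential operators of order at most one on $\PP^1$. Define the \emph{prolongation} $\widehat S$ to be the quotient of $\mathcal D^{\leq1}\otimes_{\OO}S_i$ by the elements $\xi\otimes v-1\otimes\nabla_\xi v$, where $\xi$ is a vector field and $v\in S_{i+1}$. It is a vector bundle, and there is an exact sequence
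$$0\to S_i\to\widehat S\to(S_i/S_{i+1})(2)\to0.$$
Giving a partial connection $(S_i\subset S_{i-1},\nabla)$ that extends $\nabla$ and has $\ker\theta_i=S_{i+1}$ is the same as giving an injection of sheaves $\widehat S\to S_{i-1}$ into a bundle, under which $S_i$ is a subbundle. The cokernel of the injection is $C_i$.

Choose $\mu\geq kd^2$ so large that $\widehat S(\mu)$ is globally generated for all members of the family. If $S_{i-1}$ comes from a system, then $H^1(C_i(\mu-1))=0$ by \eqref{eq-degS}. So there is a resolution
$$0\to\OO(-\mu-1)^{N'}\to\OO(-\mu)^N\to C_i\to0,$$
where $N=\chi(C_i(\mu))$ and $N'=\chi(C_i(\mu-1))$ depend only on $\mathbf t$ and $\mu$. Since $H^1(\widehat S(\mu))=0$, the surjection lifts to $S_{i-1}$. Hence $S_{i-1}$ is the cokernel of a map
\begin{equation}\label{eq-step}
(\varphi_1,\varphi_2):\OO(-\mu-1)^{N'}\to\OO(-\mu)^N\oplus\widehat S.
\end{equation}
All maps of the form \eqref{eq-step} make up a vector bundle over the base. Take as the new base the open subset where $\varphi_1$ is injective, the cokernel $S_{i-1}$ is locally free, and $S_i$ is a subbundle of it. We call this an \emph{extension step}.

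After $d$ extension steps, we obtain an irreducible family $B_{\mathbf t}$ of partial connections of type $\mathbf t$. It contains $\mathcal P(\beta)$ for every complete system $\beta$ of type $\mathbf t$. For a general member, each $\varphi_1$ is a general matrix of linear forms. Hence:
\begin{enumerate}
\item[(a)] If $C_i$ has positive rank, then it is locally free.
\item[(b)] If $C_i$ has rank zero, then it has length one at each point of its support. Near such a point $x=0$, we have $S_{i-1}=\widehat S+\OO\cdot x^{-1}v$, where $v$ is a local section of $\widehat S$ whose value at $0$ is general.
\end{enumerate}
In (b), $v(0)$ is the image under $\varphi_2$ of a generator of $\ker\varphi_1(0)$. It is general because $\widehat S(\mu+1)$ is globally generated.

\begin{lemma}\label{lem-deform}
Let $1\leq p\leq d-2$. Suppose that in the type $\mathbf t$ the sheaf $C_p$ is nonzero of rank zero, and that $C_{p+1},\dots,C_d$ have positive rank. Then a general member of $B_{\mathbf t}$ belongs to an irreducible family of partial connections whose general member does not have type $\mathbf t$.
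\end{lemma}
\begin{proof}
Choose the coordinate $x$ so that $0$ lies in the support of $C_p$, and write $\nabla$ for $\nabla_{d/dx}$. We work near $0$. For each $i>p$, the sheaf $C_i$ is locally free by (a), and we choose sections $u$ of $S_{i-1}$ lifting a basis of it. The sections $\nabla^hu$ with $0\leq h<i-p$ form a basis of $S_p$. Those with $0\leq h\leq i-p$ form a basis of the prolongation $\widehat S\subset S_{p-1}$.

Let $v$ be as in (b), and write $v=\nabla v_1+v_0$ with $v_0,v_1\in S_p$. Put $y=v_1+xv_0$. Then $\nabla y=v+x\nabla v_0$, so $S_{p-1}=\widehat S+\OO\cdot x^{-1}\nabla y$. Since $v(0)$ is general, $y$ has nonzero image in the fiber of $C_{p+1}$. We may therefore take $y$ as one of the lifts for $C_{p+1}$. Let $u$ be one of the lifts for $C_{p+2}$. Then, near $0$, the partial connection $S_p\subset S_{p-1}$ has the direct summand
$$\langle y,\,u,\,\nabla u\rangle\subset\langle y,\,u,\,\nabla u,\,x^{-1}\nabla y,\,\nabla^2u\rangle.$$
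For $z\in\AA^1$, put $u_0=u+zx^{-1}y$ and $u_1=\nabla u-zx^{-2}y$, and replace this summand by
$$\langle y,\,u_0,\,u_1\rangle\subset\langle y,\,u_0,\,u_1,\,x^{-1}\nabla y,\,\nabla u_1\rangle.$$
The change of basis is unipotent and has poles only at $0$. Gluing to the original bundles away from $0$, we obtain a family of bundles and subbundles over $\AA^1$ that is unchanged at $z=0$. The identity
$$\nabla u_0=u_1+z\,x^{-1}\nabla y$$
shows that it is a family of partial connections, and that $\theta_p$ is surjective at $x=0$ when $z\neq0$. So for $z\neq0$ the length of $C_p$ drops by one.

Finally, apply $p-1$ extension steps to this family, with the ranks and degrees prescribed by $\mathbf t$. The result is an irreducible family that dominates $\AA^1$ and contains the given member. The members with $z\neq0$ have a different value of $\deg C_p$, and hence a different type.
\end{proof}

\subsection{The count}

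\begin{theorem}\label{thm-upper}
If \eqref{star} holds, then $\nu\leq d\,(kd^2)^{d-2}(L+1)^{d-1}$. If $d=2$, then $\nu\leq L$.
\end{theorem}
\begin{proof}
Let $\aA_{\mathbf t}$ be the set of $(\alpha,f)\in\aA$ such that $\mathcal P(\bar\alpha)$ has type $\mathbf t$. By Lemma \ref{lem-realize} applied to $B_{\mathbf t}$, each nonempty $\aA_{\mathbf t}$ is irreducible and constructible. A type is determined by the ranks $\ell_1,\dots,\ell_d$ and the degrees of $S_1,\dots,S_{d-1}$. By Lemma \ref{lem-l2}, we have $L\geq\ell_1=\ell_2\geq\dots\geq\ell_d$, so there are at most $(L+1)^{d-1}$ choices of ranks. By \eqref{eq-degS}, there are at most $kd^2$ choices for each degree. In particular, finitely many $\aA_{\mathbf t}$ cover $\aA$. Hence every component of $\aA$ is the closure of some $\aA_{\mathbf t}$, and this $\aA_{\mathbf t}$ contains a nonempty open subset $V$ of $\aA$.

We claim that for such a type at least one of $C_1,\dots,C_d$ is zero. First, for a complete system $\beta$, the sheaves $C_d$ and $C_{d-1}$ are locally free. This is clear for $C_d=T_d=S_{d-1}$. For $C_{d-1}$, note that the composition
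$$T_d(2d)\to T_{d-1}(2d-2)\to\dots\to T_0=E$$
is locally $v\mapsto\pm\beta^{(d)}v$. If $\beta^{(d)}v$ vanishes at $x_0$, then the section $\beta(v(x_0))$ of $E$ vanishes to order $d+1$ at $x_0$, and so $v(x_0)=0$. Thus $T_d(2)\to T_{d-1}$ is injective on every fiber, and $C_{d-1}$ is locally free.

Suppose now that all of $C_1,\dots,C_d$ are nonzero. Since $C_1$ has rank zero, there is a largest $p\leq d$ such that $C_p$ has rank zero. By the previous paragraph, $p\leq d-2$. The variety $X$ of Lemma \ref{lem-realize} is irreducible and dominates $B_{\mathbf t}$. So we can choose $(\alpha,f)\in V$ such that $\mathcal P(\bar\alpha)$ is a general member of $B_{\mathbf t}$. Apply Lemma \ref{lem-realize} to the family provided by Lemma \ref{lem-deform}. We obtain an irreducible variety mapping to $\aA$ whose image meets $V$, but whose general point maps outside $\aA_{\mathbf t}$. This is impossible, because $V$ is open and contained in $\aA_{\mathbf t}$. The claim follows.

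By \eqref{eq-degC}, once the ranks are fixed, the equation $\deg C_p=0$ determines one of the degrees $\deg S_1,\dots,\deg S_{d-1}$ in terms of the others. There are $d$ choices of $p$, and this gives the first bound. If $d=2$, then $C_1$ is locally free of rank zero, so the type is determined by $\ell\in\{1,\dots,L\}$.
\end{proof}

\begin{theorem}\label{thm-main}
For every $d\geq3$ there are constants $A_d,B_d>0$ such that, if \eqref{star} holds and either $n\geq k+d^2$ or $n\geq3k-1$, then
$$A_d\,k^{d-2}\min(k,n-k)^{d-1}\leq\nu\leq B_d\,k^{d-2}\min(k,n-k)^{d-1}.$$
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{thm-upper}, since $L\leq\min(k,n-k)$. If $k\geq d4^d$, then $n\geq k+d^2$ in both cases, and the lower bound follows from Corollary \ref{cor-lower}. For the finitely many smaller values of $k$, it suffices to know that $\nu\geq1$, which holds by Theorem \ref{thm-explicit}.
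\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Conic relations}
When $d=2$, the invariant $\ell$ classifies the components.

\begin{theorem}\label{thm-conics}
If \eqref{star} holds and $d=2$, then $\nu=\min\left(k,\lfloor\frac{n+1-k}2\rfloor\right)$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm-upper} and Proposition \ref{prop-persist}(1), it suffices to show that each $\ell$ with $1\leq\ell\leq L$ occurs on $\aA$. Write $k=\kappa_1+\dots+\kappa_\ell$ with $\kappa_j\geq1$. Lemma \ref{lem-block}, with $p=2$ and $c_i=i$, gives the system of $\kappa_j$ conic relations of the rational normal curve of degree $\kappa_j+1$. Let $\alpha$ be the direct sum of these systems, extended by zero to $\Bbbk^{n+1}$. If $n\geq k+2\ell$, then $\pi^{-1}(\alpha)$ is nonempty by Proposition \ref{prop-balanced}.

There remains the case $n+1=k+2\ell$, in which $\ell\geq2$. By \cite[Theorem 3.2]{CR}, a monomial curve with exponents $0=c_0<\dots<c_n=e$, where $c_1=1$ and $c_{n-1}=e-1$, is unramified and has normal bundle $\bigoplus_{i=1}^{n-1}\OO(e+c_{i+1}-c_{i-1})$. Let the exponents form $\ell$ runs of consecutive integers, of lengths $\kappa_1+2,\dots,\kappa_\ell+2$, separated by $\ell-1$ gaps whose sizes differ by at most one. This curve lies in $\M(b_\bullet(2^k))$ and satisfies the relations $\alpha$.
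\end{proof}

Together with Theorem \ref{thm-explicit}, which gives $\nu\geq d-1$, this settles the question of irreducibility.

\begin{corollary}\label{cor-irred}
If \eqref{star} holds, then $\M(b_\bullet(d^k))$ is irreducible if and only if $d=2$ and $n=k+2$.
\end{corollary}

\subsection{Curves in $\PP^4$}
Here we can drop the assumption on $e$ in \eqref{star} in favor of a much weaker one.

\begin{theorem}\label{thm-P4}
Let $n=4$, $d\geq2$ and $e\geq4d-3$. Then $\M(d,d,2e-2-2d)$ has at least $2d-3$ irreducible components.
\end{theorem}
\begin{proof}
We have $k=2$ and $q=2e-2-2d>d$. If a system has $\ell=2$, then $S_1$ is a line bundle with $\delta\leq4d-4<e$, so every section of $S_1(e)$ has a zero. Hence $\ell=1$ on all of $\aA$. This replaces Proposition \ref{prop-persist}(1), and the proof of Proposition \ref{prop-persist}(2) goes through. Since $R_f$ is a line bundle, only Step 1 of Proposition \ref{prop-balanced} is needed, and it applies because $e>\delta$.

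Take $\kappa=2$ in Lemma \ref{lem-block}. For $p=2$, the exponents $(0,j,d,d+j)$ with $1\leq j\leq d-1$ give $\delta=d+j$. The systems $\eta_{p,2}$ with $2\leq p\leq d$ give $\delta=2d-3+p$. Compose each of these systems with a general map from $\Bbbk^5$, as in the proof of Theorem \ref{thm-explicit}. We find that every integer from $d+1$ to $3d-3$ is the general value of $\delta$ on some component.
\end{proof}

For instance, the curves of degree $9$ in $\PP^4$ with normal bundle $\OO(12)^2\oplus\OO(19)$ form at least three components. The curves that we constructed in them lie, respectively, on a cone over a smooth rational space quartic, on a cone over a space quintic with two cusps, and on the tangent developable of a rational normal quartic.

\subsection{Relations of large degree}
Finally, we make the superpolynomial growth explicit.

\begin{corollary}\label{cor-super}
Assume that \eqref{star} holds, that $n\geq2k$, and that $s=\min(d,\lfloor k^{1/3}\rfloor)\geq3$. Then $\nu\geq2^{s-3}$.
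\end{corollary}
\begin{proof}
We apply Proposition \ref{prop-chains} with one pair $(p,m_p)$ for each $2\leq p\leq s$. For $p\geq3$, choose $m_p\in\{s-p+1,s-p+2\}$, where $m_3$ is such that $m_2=\frac12(k-\sum_{p\geq3}pm_p)$ is an integer. There are $2^{s-3}$ choices. Since
$$\sum_{p\geq3}pm_p\leq\tfrac14(s-2)(s+2)^2\leq k-2s,$$
we have $m_2\geq s$. Thus $m_p>m_{p'}$ whenever $p'\geq p+2$. Also, $\sum p\leq s^2\leq n-k$. Each choice therefore gives a different component.
\end{proof}

\end{document}
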